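\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}

\begin{document}
\pagestyle{plain}

\title{Lucas atoms and positivity in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{n\}$ be the $n$th Lucas polynomial in the variables $s,t$. Sagan and Tirrell factored $\{n\}$ into Lucas atoms and deduced that if a quotient $F(s,t)=\prod_i\{n_i\}/\prod_j\{k_j\}$ is a polynomial, then its coefficients are nonnegative. The same statement for the $q$-analogue $F(1+q,-q)$ is false. We determine how far their theorem extends in the direction of the $q$-analogue: the polynomial $F(x+y,w-\la xy)$ always has nonnegative coefficients when $\la\le 2/3$, and this constant is optimal. Setting $y=0$ recovers their result. If $F$ has degree $N$ and consists of $r$ atoms, then one can also take $\la=N/(N+4r)$, and one can take the sharp value $\la=N/(N+r)$ once $N/r$ exceeds an absolute constant. Finally, one can take $\la=1$ exactly when the $q$-analogue has nonnegative coefficients. In particular, the Lucas analogues and $q$-analogues of the rational Catalan numbers, and of the Fuss-Catalan numbers of all finite irreducible Coxeter groups, have common refinements in $\bbN[x,y,w]$.
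\end{abstract}

\section{Introduction}
\label{intro}

Write $\bbN=\{0,1,2,\dots\}$. The {\em Lucas polynomials} $\{n\}=\{n\}_{s,t}$ begin with $\{0\}=0$ and $\{1\}=1$ and obey the recursion
$$
\{n\}=s\{n-1\}+t\{n-2\}.
$$
A {\em Lucas analogue} is a rational function $F(s,t)=\prod_i\{n_i\}/\prod_j\{k_j\}$, where the $n_i$ and $k_j$ are positive integers. Since $\{n\}_{1+q,-q}$ equals $[n]_q=1+q+\dots+q^{n-1}$, the specialization $F(1+q,-q)$ is the usual {\em $q$-analogue} $\prod_i[n_i]_q/\prod_j[k_j]_q$.

Sagan and Tirrell~\cite{ST} introduced polynomials $P_d(s,t)\in\bbN[s,t]$, the {\em Lucas atoms}, which satisfy $P_1=1$ and
$$
\{n\}=\prod_{d|n}P_d(s,t).
$$
For $d\ge2$, the specialization $P_d(1+q,-q)$ is the cyclotomic polynomial $\Phi_d(q)$. Their main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{ST}}]
\label{STthm}
Let
$$
f=\prod_i\{n_i\}=\prod_{d\ge2}P_d^{a_d}\quad\text{and}\quad g=\prod_j\{k_j\}=\prod_{d\ge2}P_d^{b_d}.
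$$
The quotient $f/g$ is a polynomial exactly when $a_d\ge b_d$ for every $d\ge2$, and it then lies in $\bbN[s,t]$.
\end{thm}

Special cases had been obtained by combinatorial means, for example by Sagan and Savage~\cite{SS} and by Bennett, Carrillo, Machacek, and Sagan~\cite{BCMS}. Alecci, Miska, Murru, and Romeo~\cite{AMMR} reproved the theorem from the irreducibility of the atoms. Bergeron~\cite{Ber} recast the atoms in terms of symmetric functions, and Dai, Qiu, Wang, and Zhang~\cite{DQWZ} proved positivity results for differences of Lucas binomial and multinomial coefficients.

The behavior of $q$-analogues is different. For instance, $\{6\}/(\{2\}\{3\})=s^2+3t$ specializes to $1-q+q^2$. The polynomial quotients which do have nonnegative coefficients have been studied under the name of cyclotomic generating functions; see Billey and Swanson~\cite{BS} and Gatzweiler, Levic\'an-Santib\'a\~nez, and Yoshida~\cite{GLY}. Our aim is to find where positivity is lost on the way from Theorem~\ref{STthm} to the $q$-analogue.

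Given a real number $\la$, call $F\in\bbR[s,t]$ {\em $\la$-positive} if
$$
F(x+y,\ w-\la xy)
$$
has nonnegative coefficients as a polynomial in $x,y,w$. Setting $y=0$ gives back $F(x,w)$. So $0$-positivity is just the nonnegativity in Theorem~\ref{STthm}, and we will see that the condition becomes stronger as $\la$ increases. When $\la=1$ we are evaluating $F$ at $(\tr M,-\det M)$, where $M$ is a generic $2\times2$ matrix with diagonal entries $x,y$ whose other two entries have product $w$. This polynomial contains both the Lucas analogue, at $y=0$, and the $q$-analogue, at $(x,y,w)=(1,q,0)$. Our first result strengthens Theorem~\ref{STthm} as far as is possible on this scale.

\begin{thm}
\label{main}
In the notation of Theorem~\ref{STthm}, the quotient $F=f/g$ is a $2/3$-positive polynomial if and only if $a_d\ge b_d$ for every $d\ge2$. In that case
$$
F(x+3y,\ w-2xy)\in\bbN[x,y,w].
$$
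The constant $2/3$ cannot be replaced by a larger one.
\end{thm}

For most quotients one can get much closer to $\la=1$. We assign degree $1$ to $s$ and degree $2$ to $t$, so that $P_d$ is homogeneous of degree $\phi(d)$ for $d\ge2$. Here $\phi$ is Euler's function, and $\mu$ will be the M\"obius function.

\begin{thm}
\label{sharp}
Let $F=P_{d_1}\cdots P_{d_r}$, where $r\ge1$ and all $d_i\ge2$, and let $N$ be the degree of $F$.
\begin{enumerate}
\item[(a)] $F$ is $N/(N+4r)$-positive.
\item[(b)] There is an absolute constant $C$ such that $F$ is $N/(N+r)$-positive whenever $N\ge Cr$.
\item[(c)] If $\mu(d_i)=1$ for all $i$, then $F$ is not $\la$-positive for any $\la>N/(N+r)$.
\end{enumerate}
\end{thm}

Both theorems depend on the fact that the terms not involving $w$ control all the others.

\begin{thm}
\label{transfer}
Let $F$ be a Lucas analogue which is a polynomial, and let $\la>0$. Then $F$ is $\la$-positive if and only if $F(1+q,-\la q)$ has nonnegative coefficients. In particular,
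$$
F(x+y,\ w-xy)\in\bbN[x,y,w]\quad\text{if and only if}\quad F(1+q,-q)\in\bbN[q].
$$
\end{thm}

The closest earlier result that we know is due to Rivin~\cite{Riv}. He showed that the Chebyshev polynomials of both kinds have nonnegative coefficients when evaluated at $c(z+1/z)/2$ with $c>1$. For the second kind this says that $\{n\}_{1+q,-\la q}$ has nonnegative coefficients when $0<\la<1$. His proof uses the three-term recursion, which is not available for quotients.

We prove Theorem~\ref{transfer} in the next section, using Carath\'eodory's inequality for functions of positive real part. Section~\ref{analogues} applies it to Catalan numbers of various kinds and extends Theorem~\ref{STthm} to recursions with periodic coefficients. Theorem~\ref{main} and parts (a) and (c) of Theorem~\ref{sharp} are proved in Section~\ref{twothirds}, and part (b) in Section~\ref{sharpsec}. The last section contains comments and open problems, among them whether the hypothesis $N\ge Cr$ can be dropped.

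\section{Reduction to one variable}
\label{reduction}

For polynomials or power series with real coefficients, $G\succeq H$ will mean that $G-H$ has nonnegative coefficients. The coefficient of $q^k$ in $G$ is denoted $[q^k]G$. We begin with two simple observations.

\begin{prop}
\label{basic}
Suppose that $F$ and $G$ are $\la$-positive. Then
\begin{enumerate}
\item[(a)] $FG$ is $\la$-positive, and
\item[(b)] $F$ is $\la'$-positive for every $\la'\le\la$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) is clear. For (b), replace $w$ by $w+(\la-\la')xy$.
\end{proof}

If $F(s,t)$ is homogeneous of degree $N$, then $F(x+y,-xy)$ is symmetric in $x,y$ and homogeneous of ordinary degree $N$. So the polynomial $p(q)=F(1+q,-q)$ satisfies
\begin{equation}
\label{hom}
F(x+y,-xy)=x^Np(y/x)\quad\text{and}\quad [q^k]p=[q^{N-k}]p.
\end{equation}
In particular, to show that $p\succeq0$ it is enough to consider the coefficients with $k\le N/2$. The same is true of $F(1+q,-\la q)$.

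Let $\cR$ be the set of polynomials of the form
\begin{equation}
\label{Rform}
c\,s^{h}\prod_{i=1}^m(s^2+\xi_it),
\end{equation}
where $h,m\in\bbN$ and $c,\xi_1,\dots,\xi_m$ are positive reals. As Sagan and Tirrell observed in proving~\cite[Proposition 2.2]{ST}, every atom belongs to $\cR$. Indeed $P_2=s$, and for $d\ge3$ the atom $P_d$ is the product of $s^2+(2+\zeta+\bar\zeta)t$ over the conjugate pairs of primitive $d$th roots of unity. So $\cR$ contains every Lucas analogue which is a polynomial.

The next inequality is the key step. It is an equality for $p=(1+q)^N$.

\begin{lem}
\label{cara}
Suppose that $p(q)=\sum_kc_kq^k\succeq0$ has degree $N\ge1$ and that all its roots lie on the unit circle. Then for $1\le k\le N/2$ we have
$$
kc_k\le\sum_{j=0}^{k-1}(N-2j)c_j.
$$
\end{lem}
\begin{proof}
Let $\zeta_1,\dots,\zeta_N$ be the roots. The function
$$
N-\frac{2qp'(q)}{p(q)}=\sum_{i=1}^N\frac{\zeta_i+q}{\zeta_i-q}
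$$
has positive real part for $|q|<1$, since each summand does. Its reciprocal is therefore holomorphic with positive real part in the same disc, and we can write
$$
\frac{Np}{Np-2qp'}=1+2\sum_{i\ge1}\gamma_iq^i
$$
with real $\gamma_i$. Carath\'eodory's inequality~\cite[Section 2.5]{Dur} states that a series of this form with positive real part in the unit disc has $|\gamma_i|\le1$ for all $i$. Subtracting $1$ and clearing the denominator gives $qp'=(Np-2qp')\sum_{i\ge1}\gamma_iq^i$, so that
$$
kc_k=\sum_{j=0}^{k-1}(N-2j)c_j\gamma_{k-j}.
$$
Every $(N-2j)c_j$ in this sum is nonnegative, and the lemma follows.
\end{proof}

We use subscripts $s$ and $t$ for partial derivatives.

\begin{lem}
\label{deriv}
Suppose that $F\in\cR$ and $F(1+q,-q)\succeq0$. Then $F_t\in\cR\cup\{0\}$ and $F_t(1+q,-q)\succeq0$.
\end{lem}
\begin{proof}
Write $F$ as in~\eqref{Rform} and let $N$ be its degree. If $m=0$ then $F_t=0$, so assume $m\ge1$. We have $F=s^NH(t/s^2)$ where $H(z)=c\prod_i(1+\xi_iz)$. By Rolle's theorem all roots of $H'$ are real and negative, and clearly $H'(0)>0$. Hence $F_t=s^{N-2}H'(t/s^2)$ is an element of $\cR$ of degree $N-2$.

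Now consider
$$
p(q)=F(1+q,-q)=c(1+q)^h\prod_{i=1}^m\left(1+(2-\xi_i)q+q^2\right)=\sum_{k=0}^Nc_kq^k.
$$
A factor with $\xi_i\ge4$ would have a positive root, which is impossible since $p\succeq0$. So $0<\xi_i<4$ for all $i$, and all roots of $p$ lie on the unit circle.

Evaluate $F_s$ and $F_t$ at $(1+q,-q)$. The chain rule gives $p'=F_s-F_t$, and Euler's identity for homogeneous polynomials gives $Np=(1+q)F_s-2qF_t$. Eliminating $F_s$, we find that
$$
F_t(1+q,-q)=\frac{Np-2qp'}{1-q}-p'.
$$
Therefore
$$
[q^{k-1}]F_t(1+q,-q)=\sum_{j=0}^{k-1}(N-2j)c_j-kc_k.
$$
By Lemma~\ref{cara} this is nonnegative when $0\le k-1\le(N-2)/2$. The symmetry in~\eqref{hom}, applied to $F_t$, accounts for the remaining coefficients.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{transfer})]
For the forward direction, set $(x,y,w)=(1,q,0)$. For the converse, let $G(s,t)=F(s,\la t)$. Then $G\in\cR$ and $G(1+q,-q)\succeq0$. Repeated use of Lemma~\ref{deriv}, together with~\eqref{hom}, shows that $(\partial^iG/\partial t^i)(x+y,-xy)\succeq0$ for every $i\ge0$. So Taylor's formula gives
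$$
F(x+y,w-\la xy)=\sum_{i\ge0}\frac{w^i}{\la^i\,i!}\,\frac{\partial^iG}{\partial t^i}(x+y,-xy)\succeq0.
$$
When $\la=1$ the coefficients are integers because those of $F$ are.
\end{proof}

\section{Lucas analogues in more variables}
\label{analogues}

Theorem~\ref{transfer} lets us upgrade known results about $q$-analogues. Put $\{n\}!=\{1\}\{2\}\cdots\{n\}$. For coprime positive integers $a,b$, and for a finite irreducible Coxeter group $W$ with degrees $d_1\le\dots\le d_n$ and a positive integer $k$, let
$$
\Cat\{a,b\}=\frac{\{a+b-1\}!}{\{a\}!\,\{b\}!}\quad\text{and}\quad
\Cat^{(k)}\{W\}=\prod_{i=1}^n\frac{\{d_i+kd_n\}}{\{d_i\}}.
$$
These were shown to lie in $\bbN[s,t]$ in~\cite[Section 3]{ST}, which is the case $y=0$ of the next result.

\begin{cor}
\label{catalan}
Under the substitution $(s,t)=(x+y,w-xy)$, the Lucanomials $\{n\}!/(\{k\}!\{n-k\}!)$ and all the polynomials $\Cat\{a,b\}$ and $\Cat^{(k)}\{W\}$ become elements of $\bbN[x,y,w]$.
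\end{cor}
\begin{proof}
By Theorem~\ref{transfer} it suffices to know that the $q$-analogues lie in $\bbN[q]$. This is classical for the Gaussian binomial coefficients. See~\cite[Section 2.5]{Hai} for the rational Catalan numbers, and~\cite{BEG,GG} for the Fuss-Catalan numbers.
\end{proof}

Unlike its special case, this corollary cannot be proved one atom at a time. For example, $\Cat\{2,5\}=P_3P_6$ becomes
$$
(x^2+xy+y^2+w)(x^2-xy+y^2+3w)=x^4+x^2y^2+y^4+(4x^2+2xy+4y^2)w+3w^2.
$$

As a second application we allow the coefficients of the Lucas recursion to vary periodically. Fix $m\ge1$ and variables $s_1,\dots,s_m,t_1,\dots,t_m$, with subscripts read modulo $m$. Let $\langle0\rangle=0$, $\langle1\rangle=1$, and
$$
\langle n+1\rangle=s_n\langle n\rangle+t_n\langle n-1\rangle
$$
for $n\ge1$. Given a Lucas analogue $F$, let $F^{[m]}$ be the rational function obtained by replacing each factor $\{n\}$ with $\langle mn\rangle/\langle m\rangle$. Thus $F^{[1]}=F(s_1,t_1)$.

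\begin{thm}
\label{periodic}
Let $F=f/g$ be as in Theorem~\ref{STthm}.
\begin{enumerate}
\item[(a)] For odd $m$, we have $F^{[m]}\in\bbN[s_1,\dots,s_m,t_1,\dots,t_m]$ if and only if $a_d\ge b_d$ for all $d\ge2$.
\item[(b)] For even $m$, we have $F^{[m]}\in\bbN[s_1,\dots,s_m,t_1,\dots,t_m]$ if and only if $F(1+q,-q)\in\bbN[q]$.
\end{enumerate}
\end{thm}
\begin{proof}
Let
$$
M_i=\begin{pmatrix}s_i&t_i\\1&0\end{pmatrix},\qquad M=M_m\cdots M_1,\qquad S=\tr M,\qquad T=-\det M.
$$
The lower left entry of $M^n$ is $\langle mn\rangle$. The Cayley-Hamilton theorem and induction give $M^n=\{n\}_{S,T}M+T\{n-1\}_{S,T}I$ for $n\ge1$. So $\langle mn\rangle/\langle m\rangle=\{n\}_{S,T}$ and $F^{[m]}=F(S,T)$.

(a) Here $S\succeq0$ and $T=t_1\cdots t_m$, so sufficiency follows from Theorem~\ref{STthm}. Necessity does too, since setting $s_i=0$ and $t_i=1$ for $i\ge2$ turns $M$ into $M_1$.

(b) For necessity, set all $s_i=0$, $t_1=q$, and $t_i=1$ for $i\ge2$. Then $M$ is diagonal with entries $1,q$, and so $(S,T)=(1+q,-q)$. Conversely, suppose that $F(1+q,-q)=\prod_{d\ge2}\Phi_d^{a_d-b_d}$ lies in $\bbN[q]$. Distinct cyclotomic polynomials are coprime, so $a_d\ge b_d$ for all $d$ and $F$ is a polynomial. By Theorem~\ref{transfer} we have $F(x+y,w-xy)\in\bbN[x,y,w]$. Now substitute the diagonal entries of $M$ for $x,y$ and the product of its other two entries for $w$.
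\end{proof}

\section{The constant two-thirds}
\label{twothirds}

We now turn to quotients whose $q$-analogue may have negative coefficients. For $d\ge2$ we have $\Phi_d(q)=\prod_\zeta(1-\zeta q)$, with $\zeta$ running over the primitive $d$th roots of unity. Hence
\begin{equation}
\label{logPhi}
\log\Phi_d(q)=-\sum_{m\ge1}\frac{R_d(m)}{m}\,q^m,
\end{equation}
where the integer $R_d(m)=\sum_\zeta\zeta^m$ is Ramanujan's sum.

\begin{lem}
\label{ram}
For all $d,m\ge1$ we have $|R_d(m)|\le m$. If $R_d(m)=m$, then $R_d(i)=0$ for $1\le i<m$.
\end{lem}
\begin{proof}
Let $b=\gcd(d,m)$. The standard evaluation of Ramanujan's sum~\cite[Theorem 272]{HW} is
$$
R_d(m)=\mu(d/b)\,\frac{\phi(d)}{\phi(d/b)}=\mu(d/b)\,b\prod_p\left(1-\frac1p\right),
$$
where the product is over the primes which divide $d$ but not $d/b$. So $|R_d(m)|\le b\le m$. Equality forces $b=m$ and forces $d/m$ to be the largest square-free divisor of $d$. If $i<m$, then $d/\gcd(d,i)$ is a larger divisor of $d$, so it is not square-free and $R_d(i)=0$.
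\end{proof}

We will use Lagrange inversion in the form of the change of variables rule for residues; see Gessel's survey~\cite{Ges}. If $H(q)$ is a power series, and $q=q(z)$ is a power series with $q(0)=0$ and $q'(0)\neq0$, then
\begin{equation}
\label{lagrange}
[q^k]H(q)=[z^k]\,H(q(z))\left(\frac{z}{q(z)}\right)^k\frac{zq'(z)}{q(z)}.
\end{equation}
Dai et al.~\cite{DQWZ} also use Lagrange inversion to extract coefficients of Lucas analogues, with a different substitution. Ours is chosen so that the series on the right has a logarithm which is easy to bound from below.

\begin{prop}
\label{four}
Let $F(s,t)$ be homogeneous of degree $N\ge1$, let $p(q)=F(1+q,-q)$, and let $r>0$. Suppose that $p(0)=1$ and that every coefficient of $\log p(q)$ has absolute value at most $r$. Then $F(1+q,-\la q)\succeq0$ for $\la=N/(N+4r)$.
\end{prop}
\begin{proof}
Put $\eta=4r/N$, so that $\la=1/(1+\eta)$. Let $B=B(z)$ be the unique power series satisfying
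\begin{equation}
\label{Bdef}
B=z(1+B)\left(\frac\eta2+\left(1+\frac\eta2\right)B\right).
\end{equation}
This equation determines the coefficients recursively and shows that $B(0)=0$ and $B\succeq0$. Define
$$
\al=\frac{1+B}{1-B},\qquad \be=z(1+B),\qquad q=(1+\eta)\al\be.
$$
By~\eqref{Bdef},
$$
q-\be=\be\,\frac{\eta+(2+\eta)B}{1-B}=\frac{2B}{1-B}=\al-1.
$$
Thus $\al+\be=1+q$ and $\al\be=\la q$. Since $\be/\al=z(1-B)$, equation~\eqref{hom} gives $F(1+q,-\la q)=\al^Np(z(1-B))$. Also $z/q=\la\al^{-2}(1-B)^{-1}$. So by~\eqref{lagrange},
\begin{equation}
\label{ck}
[q^k]F(1+q,-\la q)=\la^k\,[z^k]\,E(z)\,\frac{zq'}{q},
\end{equation}
where
$$
E(z)=\al^{N-2k}\,(1-B)^{-k}\,p(z(1-B)).
$$
It suffices to show that $zq'/q\succeq0$, and that $E\succeq0$ when $0\le k\le N/2$.

The usual series expansions give $\log\al\succeq2B$ and $-\log(1-B)\succeq B$. Furthermore $B/(1+B)\succeq0$ by~\eqref{Bdef}, and therefore
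$$
\log(1+B)=-\log\left(1-\frac{B}{1+B}\right)\succeq0.
$$
It follows that $zq'/q=1+z\,(\log\al+\log(1+B))'\succeq0$.

Next, rewrite~\eqref{Bdef} as $B=(\eta/2)\be+(1+\eta/2)\be B$ and solve for $B$ to get
$$
B=\frac\eta2\sum_{m\ge1}\left(1+\frac\eta2\right)^{m-1}\be^m\succeq\frac\eta2\sum_{m\ge1}\be^m.
$$
Each coefficient of $z^m(1-B)^m$ is bounded in absolute value by the corresponding coefficient of $\be^m$. So the hypothesis on $p$ yields
$$
\log p(z(1-B))\succeq-r\sum_{m\ge1}\be^m\succeq-\frac{2r}{\eta}B=-\frac N2B.
$$
Combining these bounds, for $0\le k\le N/2$ we obtain
$$
\log E\succeq\left(2(N-2k)+k-\frac N2\right)B=3\left(\frac N2-k\right)B\succeq0.
$$
Exponentiating gives $E\succeq0$, and so the coefficient in~\eqref{ck} is nonnegative.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{sharp} (a) and (c))]
(a) Here $p=\Phi_{d_1}\cdots\Phi_{d_r}$. By~\eqref{logPhi} and Lemma~\ref{ram}, the coefficients of $\log p$ have absolute value at most $r$. Now apply Proposition~\ref{four} and Theorem~\ref{transfer}.

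(c) Write $F=s^N+\kappa s^{N-2}t+\cdots$, so that $[q]F(1+q,-\la q)=N-\la\kappa$. At $\la=1$ this must equal $[q]p=-\sum_i\mu(d_i)=-r$. Thus $\kappa=N+r$, and the coefficient is negative when $\la>N/(N+r)$.
\end{proof}

\begin{table}
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|l}
d&P_d(s,t)&\la&[q^k]P_d(1+q,-\la q)\text{ for }0\le k\le\phi(d)/2\\
\hline
6&s^2+3t&2/3&1,\ \ 0\\
10&s^4+5s^2t+5t^2&4/5&1,\ \ 0,\ \ 6/5\\
12&s^4+4s^2t+t^2&4/5&1,\ \ 4/5,\ \ 6/25\\
14&s^6+7s^4t+14s^2t^2+7t^3&6/7&1,\ \ 0,\ \ 9/7,\ \ 8/49\\
18&s^6+6s^4t+9s^2t^2+3t^3&6/7&1,\ \ 6/7,\ \ 51/49,\ \ 164/343
\end{array}
$$
\caption{Five small atoms at $\la=\phi(d)/(\phi(d)+1)$\label{small}}
\end{table}

Only a few small atoms remain to be checked for our first theorem.

\begin{proof}[Proof (of Theorem~\ref{main})]
We claim that $P_d$ is $2/3$-positive for every $d\ge2$. By Proposition~\ref{basic} (b), it is enough to prove $\la$-positivity for some $\la\ge2/3$. If $\phi(d)\ge8$, this follows from Theorem~\ref{sharp} (a) with $r=1$. If $d$ is a prime power, then $\Phi_d\succeq0$ and $P_d$ is $1$-positive by Theorem~\ref{transfer}. The remaining values are $d=6,10,12,14,18$, and these are covered by Table~\ref{small} and Theorem~\ref{transfer}.

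If $a_d\ge b_d$ for all $d$, then $F$ is a product of atoms and so is $2/3$-positive by Proposition~\ref{basic} (a). Replacing $y$ by $3y$ shows that the integer coefficients of $F(x+3y,w-2xy)$ are nonnegative. The converse is contained in Theorem~\ref{STthm}. Finally, for $F=\{6\}/(\{2\}\{3\})=P_6$ the coefficient of $xy$ in $F(x+y,w-\la xy)$ is $2-3\la$, so the constant is optimal.
\end{proof}

\section{The sharp bound}
\label{sharpsec}

To remove the factor of $4$ we need a different argument. The first step reduces the problem to the central coefficients of certain fractional powers of $F(1+q,-\la q)$.

\begin{lem}
\label{central}
Let $Q(q)$ be a real power series such that $Q(0)=1$ and $[q^j]Q^j\ge0$ for all $j\ge1$. Then $[q^k]Q^\nu\ge0$ for all $k\in\bbN$ and all real $\nu\ge k$.
\end{lem}
\begin{proof}
Let $q(z)$ be the solution of $q=zQ(q)$, and put $L(z)=\log(q(z)/z)=\log Q(q(z))$. By~\eqref{lagrange},
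$$
[q^k]Q^\nu=[z^k]\,e^{(\nu-k)L}(1+zL').
$$
Taking $\nu=k=j$ gives $j[z^j]L=[q^j]Q^j\ge0$. So $L\succeq0$, and the displayed formula proves the lemma.
\end{proof}

For the rest of this section, let $F=P_{d_1}\cdots P_{d_r}$ and $N$ be as in Theorem~\ref{sharp}. We set
$$
\eta=\frac rN,\qquad \la=\frac1{1+\eta}=\frac N{N+r},\qquad
\ell(u)=\frac1r\sum_{i=1}^r\log\Phi_{d_i}(u)=\sum_{m\ge1}\ell_mu^m.
$$
We will also need
$$
J(u)=\left(1-\frac{4\eta u}{(1-u)^2}\right)^{-1/2}=\sum_{j\ge0}J_ju^j
\quad\text{and}\quad
T_j=[u^j]\,e^{2j\eta\ell(u)}J(u).
$$

\begin{lem}
\label{Tj}
If $T_j\ge0$ for all $j\ge1$, then $F(1+q,-\la q)\succeq0$.
\end{lem}
\begin{proof}
Let $\al=\al(u)$ be the power series determined by $\al=1+u\al((1+\eta)\al-1)$, and put $\be=u\al$ and $q=(1+\eta)u\al^2$. Then $\al+\be=1+q$ and $\al\be=\la q$, whence
$$
\frac{(1+q)^2}{\la q}=\frac{(1+u)^2}{u}.
$$
Differentiating this identity logarithmically, and also rearranging it, we get
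$$
\frac{uq'}{q}=\frac{1-u}{1+u}\cdot\frac{1+q}{1-q}
\quad\text{and}\quad
\left(\frac{1-q}{1+q}\right)^2=\frac{(1-u)^2-4\eta u}{(1+u)^2}.
$$
Together these show that $uq'/q=J(u)$.

Let $Q(q)=F(1+q,-\la q)^{2/N}$. By~\eqref{hom} we have $F(1+q,-\la q)=\al^Ne^{r\ell(u)}$, so $Q=\al^2e^{2\eta\ell(u)}$ and $uQ/q=\la e^{2\eta\ell(u)}$. Now~\eqref{lagrange} gives $[q^j]Q^j=\la^jT_j\ge0$. By Lemma~\ref{central} with $\nu=N/2$, the coefficient of $q^k$ in $F(1+q,-\la q)$ is nonnegative for $k\le N/2$, and this suffices by symmetry.
\end{proof}

We record the arithmetic information needed to estimate $T_j$. The phrase ``for small $\eta$'' will always mean for $\eta$ less than an absolute constant, independent of $r$ and the $d_i$.

\begin{lem}
\label{ell}
The coefficients of $\ell(u)$ have the following properties.
\begin{enumerate}
\item[(a)] $|\ell_m|\le1$ for all $m\ge1$.
\item[(b)] $1+\ell_j\ge j^{-2}\sum_{m<j}|\ell_m|$ for all $j\ge1$.
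\item[(c)] $\sum_{m\ge1}|\ell_m|(1-\eta)^m\le\frac12\eta^{-1/8}$ for small $\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
The inequalities in (a) and (b) are preserved under averaging, so for these we may assume that $\ell=\log\Phi_d$, that is, $\ell_m=-R_d(m)/m$. Then (a) is part of Lemma~\ref{ram}. If $R_d(j)=j$, the same lemma shows that both sides of (b) vanish. Otherwise $R_d(j)\le j-1$, so the left side of (b) is at least $1/j$, while the right side is at most $1/j$ by (a).

(c) Let $\tau(d)$ be the number of divisors of $d$. Since $\log\Phi_d(u)=\sum_{b|d}\mu(d/b)\log(1-u^b)$ for $d\ge2$, we have
$$
\sum_{m\ge1}|\ell_m|(1-\eta)^m\le\log(1/\eta)\cdot\frac1r\sum_{i=1}^r\tau(d_i).
$$
There is an absolute constant $K$ with $\tau(d)\le K\phi(d)^{1/10}$ for all $d$, because $\tau(d)=d^{o(1)}$ and $\phi(d)=d^{1-o(1)}$~\cite[Theorems 315 and 327]{HW}. The average of the $\phi(d_i)$ is $1/\eta$. So, by concavity, the right side is at most $K\eta^{-1/10}\log(1/\eta)$, which gives (c).
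\end{proof}

We treat small and large $j$ separately.

\begin{lem}
\label{smallj}
For small $\eta$ we have $T_j\ge0$ whenever $1\le j\le\eta^{-3/4}$.
\end{lem}
\begin{proof}
Put $\theta=2j\eta$ and $\si=\sum_{m<j}|\ell_m|$. For small $\eta$ we have $(1-\eta)^j\ge1/2$, so Lemma~\ref{ell} (c) gives $\si\le\eta^{-1/8}$. Consequently $\theta\si\le2\eta^{1/8}\le1/4$.

Write $e^{\theta\ell(u)}=\sum_iE_iu^i$. Then $E_0=1$ and
$$
\sum_{0<i<j}|E_i|\le e^{\theta\si}-1\le2\theta\si.
$$
Differentiation gives $jE_j=\theta\sum_{i=0}^{j-1}(j-i)\ell_{j-i}E_i$. So, by Lemma~\ref{ell} (a),
$$
E_j\ge\theta\ell_j-2\theta^2\si.
$$
By the binomial theorem, $J_0=1$ and
$$
J_n=\sum_{i\ge1}\binom{2i}{i}\binom{n+i-1}{2i-1}\eta^i
$$
for $n\ge1$. Hence $0\le J_1\le J_2\le\cdots$, and the first two terms give $J_j\ge\theta+\eta^2(j^3-j)$. It follows that
\begin{align*}
T_j&=J_j+\sum_{0<i<j}E_iJ_{j-i}+E_j\\
&\ge(1-2\theta\si)J_j+\theta\ell_j-2\theta^2\si\\
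&\ge\theta(1+\ell_j)-4\theta^2\si+\tfrac12\eta^2(j^3-j).
\end{align*}
Dividing by $\theta$ and using Lemma~\ref{ell} (b), we arrive at
$$
\frac{T_j}{\theta}\ge\frac{\si}{j^2}-8\eta j\si+\frac{\eta(j^2-1)}{4}.
$$
If $8\eta j^3\le1$, then the first term on the right is at least $8\eta j\si$. Otherwise, for small $\eta$,
$$
j>\tfrac12\eta^{-1/3}\ge32\eta^{-1/8}+1\ge32\si+1,
$$
and so the last term is at least $8\eta j\si$. In both cases $T_j\ge0$.
\end{proof}

\begin{lem}
\label{largej}
For small $\eta$ we have $T_j>0$ whenever $j>\eta^{-3/4}$.
\end{lem}
\begin{proof}
Define $\de>0$ by $\sinh^2(\de/2)=\eta$, and put $\rho=e^{-\de/4}$ and $\theta=2j\eta$. For small $\eta$ we have $\sqrt\eta\le\de\le1$ and $\rho\le1-\eta$. The function $\ell$ is holomorphic in the open unit disc and real on the real axis. By Lemma~\ref{ell} (c), for small $\eta$ and $|u|\le\rho$,
\begin{equation}
\label{ellbound}
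|\theta\ell(u)|\le j\eta^{7/8}\le j\de/16.
\end{equation}

Our choice of $\de$ gives
$$
J(u)=\frac{1-u}{\sqrt{1-e^{\de}u}\,\sqrt{1-e^{-\de}u}}.
$$
So $J$ is holomorphic in the unit disc slit along $[e^{-\de},1)$. Its boundary values on the upper and lower sides of the slit are $i|J|$ and $-i|J|$, and it has an inverse square root singularity at $e^{-\de}$. Applying Cauchy's formula on the slit disc of radius $\rho$ yields
$$
T_j=\frac1\pi\int_{e^{-\de}}^{\rho}e^{\theta\ell(u)}\,|J(u)|\,\frac{du}{u^{j+1}}
+\frac1{2\pi i}\int_{|u|=\rho}e^{\theta\ell(u)}J(u)\,\frac{du}{u^{j+1}}.
$$
Call these two terms $I_1$ and $I_2$.

The integrand of $I_1$ is positive, so we get a lower bound by keeping only the interval $e^{-\de}<u\le e^{-\de/2}$. There $u^{-j}\ge e^{j\de/2}$ and
$$
|J(u)|^{-2}\le\frac{4\eta u}{(1-u)^2}\le\frac{\sinh^2(\de/2)}{\sinh^2(\de/4)}=4\cosh^2(\de/4)\le9.
$$
The integral of $du/u$ over this interval is $\de/2$. So~\eqref{ellbound} gives
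$$
I_1\ge\frac{\de}{6\pi}\,e^{7j\de/16}.
$$
On the circle $|u|=\rho$ we have $|1-e^\de u|\ge e^{3\de/4}-1\ge\de/2$ and $|1-e^{-\de}u|\ge1-e^{-\de}\ge\de/2$. Thus $|J(u)|\le4/\de$ there, and~\eqref{ellbound} gives
$$
|I_2|\le\frac4\de\,e^{5j\de/16}.
$$
The ratio of the first bound to the second is
$$
\frac{\de^2}{24\pi}\,e^{j\de/8}\ge\frac{\eta}{24\pi}\exp\left(\frac{\eta^{-1/4}}{8}\right),
$$
which exceeds $1$ for small $\eta$. Hence $I_1>|I_2|$ and $T_j>0$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{sharp} (b))]
Choose $C$ so that Lemmas~\ref{smallj} and~\ref{largej} hold whenever $\eta\le1/C$. If $N\ge Cr$, then $T_j\ge0$ for every $j\ge1$. Lemma~\ref{Tj} and Theorem~\ref{transfer} now show that $F$ is $N/(N+r)$-positive.
\end{proof}

Since $\phi(d)\to\infty$, the case $r=1$ of Theorem~\ref{sharp} has the following consequence.

\begin{cor}
\label{atoms}
For all but finitely many $d$, the atom $P_d$ is $\la$-positive whenever $\la\le\phi(d)/(\phi(d)+1)$. When $\mu(d)=1$ this condition on $\la$ is also necessary.\hfill\qed
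\end{cor}

\section{Comments and open problems}

We close with three questions left open by this work.

\medskip

{\bf (1) Small atoms.} The constant $C$ in Theorem~\ref{sharp} (b) is effective, but our proof makes it very large. We have not been able to remove it, although we expect that this is possible.

\begin{conj}
Every product $P_{d_1}\cdots P_{d_r}$ of degree $N$, with $r\ge1$ and all $d_i\ge2$, is $N/(N+r)$-positive.
\end{conj}

For a single atom the conjecture holds when $d$ is a prime power, when $d$ appears in Table~\ref{small}, and when $d$ is sufficiently large. So for $r=1$ only finitely many cases are undecided. The conjecture would also explain the constant in Theorem~\ref{main}, since $N\ge2r$ once the factors $P_2=s$ have been discarded.

\medskip

{\bf (2) Tilings.} From the recursion one finds that
$$
\sum_{n\ge1}\{n\}_{x+y,\,w-xy}\,z^{n-1}=\frac1{(1-xz)(1-yz)-wz^2}.
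$$
So $\{n\}_{x+y,\,w-xy}$ enumerates the tilings of a strip of length $n-1$ by dominoes of weight $w$ and monominoes of weight $x$ or $y$, where no monomino of weight $y$ is immediately followed by one of weight $x$. Is there a model of this kind for the Catalan polynomials in Corollary~\ref{catalan}? It would interpret the Lucas analogue and the $q$-analogue at the same time.

\medskip

{\bf (3) Other substitutions.} For which pairs of real polynomials $S,T$ do all the $P_d(S,T)$ have nonnegative coefficients? The conditions $S\succeq0$ and $S^2+4T\succeq0$ are sufficient, because each quadratic factor of an atom is a convex combination of $s^2$ and $s^2+4t$. But for $(S,T)=(x+y,w-\la xy)$ they only allow $\la\le1/2$, so Theorem~\ref{main} shows that they are not necessary. We do not know the answer even when $S=x+y$ and $T$ is an arbitrary quadratic form in $x$ and $y$.

\end{document}
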